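\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\U{\mathcal{U}}
\def\stab{\mathcal{S}}
\def\diam{\mathrm{diam}}
\def\<{\langle}
\def\>{\rangle}
\def\0{\mathbf{0}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Round droplets for critical monotone cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60K35; Secondary 60C05}

\begin{document}

\begin{abstract}
Bollob\'as, Smith and Uzzell proved that in every critical $\U$-bootstrap percolation model on $\Z^2$, started from a random set of density $p$, the origin is infected at time $\exp(p^{-\Theta(1)})$ with high probability as $p\to0$. We give a short, self-contained proof of their theorem.

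The main change is that the growing droplet is a Euclidean disc. An uninfected site on the front half of a large infected disc is the start of a long, straight path of uninfected sites, and such paths are rare. This one observation replaces the classification of stable sets, the quasi-stable directions, the analysis of corners and the several stages of growth in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Bootstrap percolation, introduced by Chalupa, Leath and Reich~\cite{CLR}, is a deterministic model of the spread of an infection from a random initial set. In its best known form, a site of $\Z^2$ catches the infection once two of its four neighbours have it. Van Enter~\cite{vE} showed that any initial density $p>0$ is then enough to infect the whole lattice, and Aizenman and Lebowitz~\cite{AL} showed that the scale on which this happens is $\exp(\Theta(1/p))$. Other neighbourhoods and thresholds were studied by Gravner and Griffeath~\cite{GG93,GG96} and by van Enter and Hulshof~\cite{vEH}, among others. Bollob\'as, Smith and Uzzell~\cite{BSU} placed all of these models in the following framework.

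\begin{definition}
An \emph{update family} $\U$ is a finite collection of finite, non-empty subsets of $\Z^2\setminus\{\0\}$, called \emph{rules}. Starting from $A_0=A\subset\Z^2$, the sets of \emph{infected} sites in \emph{$\U$-bootstrap percolation} are given by
\[
A_{t+1}:=A_t\cup\big\{y\in\Z^2 \,:\, y+X\subset A_t\text{ for some }X\in\U\big\}.
\]
The \emph{closure} of $A$ is $[A]:=\bigcup_t A_t$, and the infection time of the origin is $\tau:=\inf\{t:\0\in A_t\}$.
\end{definition}

We take $A$ to be \emph{$p$-random}: it contains each site independently with probability $p$.

\subsection{Critical update families}

Update families are classified in~\cite{BSU} by their action on the half-planes $\H_u:=\{x\in\Z^2:\<x,u\><0\}$, where $u\in S^1$.

\begin{definition}\label{de:critical}
A direction $u\in S^1$ is \emph{stable} if $[\H_u]=\H_u$, and \emph{unstable} otherwise. Let $\stab$ be the set of stable directions; its interior points in $S^1$ are called \emph{strongly stable}. The family $\U$ is \emph{critical} if
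\begin{itemize}
\item[(a)] every open semicircle contains a stable direction, and
\item[(b)] some open semicircle contains no strongly stable direction.
\end{itemize}
\end{definition}

\subsection{Results}

Our purpose is to give a simpler proof of the main theorem of Bollob\'as, Smith and Uzzell~\cite[Theorem~1.4]{BSU}, which states that $\tau=\exp(p^{-\Theta(1)})$ for every critical family.

\begin{theorem}\label{th:main}
Let $\U$ be a critical update family, and let $r$ be a positive integer such that every element of every rule has Euclidean norm at most $r$. There is a constant $c=c(\U)>0$ such that, with high probability as $p\to0$,
\[
\exp(c/p)\leq\tau\leq\exp\big(p^{-10r}\big).
\]
\end{theorem}

The same argument gives the version for the torus $\Z_n^2$, which is the critical case of~\cite[Theorem~1.7]{BSU}. Write $p_c(\Z_n^2,\U)$ for the infimum of those $p$ for which a $p$-random subset of $\Z_n^2$ infects every site with probability at least $1/2$.

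\begin{theorem}\label{th:pc}
If $\U$ is critical, then $p_c(\Z_n^2,\U)=(\log n)^{-\Theta(1)}$.
\end{theorem}

Much has been proved since~\cite{BSU}. Bollob\'as, Duminil-Copin, Morris and Smith~\cite{BDMS} determined the order of $p_c(\Z_n^2,\U)$ for every critical family, and Balister, Bollob\'as, Morris and Smith~\cite{BBMS} extended the upper bound to all dimensions. These proofs are longer than the original one, and like it they grow polygons or polytopes with carefully chosen faces. For the class of subcritical families, Hartarsky and Szab\'o~\cite{HS} have simplified the proof of Balister, Bollob\'as, Przykucki and Smith~\cite{BBPS}, but we know of no comparable simplification for critical families.

We make no attempt to optimize the constants implicit in $\Theta(1)$. Better values, depending on $\U$, are given in~\cite[Theorems~4.1 and~6.1]{BSU}, and the correct one in~\cite{BDMS}.

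\subsection{Organization of the paper}

Section~\ref{se:sketch} describes the ideas and where they come from, and fixes notation. The lower bound of Theorem~\ref{th:main} is proved in Section~\ref{se:lower}. The deterministic part of the upper bound is in Section~\ref{se:growth}, and the probabilistic part in Section~\ref{se:upper}. In Section~\ref{se:torus} we prove Theorem~\ref{th:pc}, and in Section~\ref{se:open} we ask two questions. No result from the literature is used in the proofs.

\section{Some aspects of the proof}\label{se:sketch}

\subsection{The lower bound}

Here the idea is not new. As in the rectangles process of~\cite{AL} and the covering algorithm of~\cite{BSU}, in the variant mentioned in~\cite[Remark~4.3]{BSU}, we cover the infected sites by convex sets that cannot grow, and merge those that come close to each other. We only shorten the execution. Our sets are all dilates of one convex set, so that two of them can be merged by a Minkowski sum (such sums of droplets also appear in~\cite{DCH}), and we choose a minimal partition instead of running an algorithm. One lemma then does the work of the covering, subadditivity, extremal and Aizenman--Lebowitz lemmas of~\cite{BSU}.

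\subsection{The upper bound}

In~\cite{BSU} a polygon grows one row at a time. To make this work, the authors determine the structure of $\stab$, and add sides in auxiliary `quasi-stable' directions so that each new row reaches the corners. They then construct a nested sequence of such polygons and fill in the regions left between adjacent sides. Finally the droplet is grown in three stages: along a strip, sideways through a triangle, and along a wider strip.

A disc has no sides or corners. Let $y$ be a site on the front half of the boundary of an infected disc of radius $R$. Condition~(b) supplies a rule $X$ none of whose elements points outwards at $y$, up to an error of $O(1/R)$ in the angle. If $y$ stays uninfected for $m$ steps, then there is a path of $m$ steps from $y$, with steps in $X$, that avoids both $A$ and the disc. When $m$ is a small multiple of $\sqrt R$, the gap between the disc and the tangent line is so thin that the path has to be straight. A run of $r$ infected sites on its line therefore stops it. Applying this to the disc of radius $R$ centred at distance $R^2$ along a ray, and letting $R$ increase, we infect the inside of a parabola site by site. We never have to distinguish stable from unstable directions, or forward from sideways growth.

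Several ingredients are borrowed. The plan of finding one rare infected seed, which then grows with high probability, goes back to~\cite{vE,AL}. Runs of consecutive infected sites and two rounds of sprinkling are used as in~\cite{BSU}, and Lemma~\ref{le:rule} is a weak relative of Lemmas~5.2 and~5.3 there. The link between a single rule and oriented paths was noticed by Schonmann~\cite{Sch}. Closest in spirit is the work of Hartarsky~\cite{Har}, who bounds critical probabilities by choosing a rule for each direction and comparing with oriented percolation, although his droplets are polygons. That a large disc behaves locally like a half-plane is familiar from threshold growth~\cite{GG93,GG96}. Curved shapes have also been used for the Duarte model~\cite{Duarte}, and to build finite sets that cannot be infected from outside~\cite{BBPS,Bla}. What we believe to be new is Lemma~\ref{le:disc}, together with its use in Lemma~\ref{le:parabola}.

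\subsection{Definitions and conventions}

The critical family $\U$ and the integer $r$ are fixed from now on. All constants, including implicit ones, depend only on these, and $p$ is assumed to be sufficiently small. A \emph{site} is an element of $\Z^2$, and $\|\cdot\|$ is the Euclidean norm. We need just one fact about stability:
\begin{equation}\label{eq:unstable}
u\text{ is unstable}\quad\Longleftrightarrow\quad X\subset\H_u\text{ for some }X\in\U.
\end{equation}
Indeed, if $X\subset\H_u$ then $\0\in[\H_u]\setminus\H_u$. Conversely, if $y+X\subset\H_u$ for a site $y\notin\H_u$, then $\<x,u\><-\<y,u\>\leq0$ for all $x\in X$.

\section{The lower bound for critical families}\label{se:lower}

This section uses only condition~(a). For each integer $k\geq0$, let
\[
P_k:=\big\{x\in\R^2 \,:\, \<x,u\>\leq kr\text{ for all }u\in\stab\big\}.
\]
Clearly $P_k+P_l\subset P_{k+l}$, and every rule is contained in $P_1$. The function $v\mapsto\sup_{u\in\stab}\<v,u\>$ is continuous on $S^1$, and positive by~(a), so it is at least some $\delta\in(0,1]$. Hence $\diam(P_k)\leq\kappa k$, where $\kappa:=2r/\delta$. Moreover, for every $a\in\R^2$, site $y$ and rule $X$,
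\begin{equation}\label{eq:closed}
y+X\subset a+P_k\quad\Longrightarrow\quad y\in a+P_k,
\end{equation}
because by~\eqref{eq:unstable}, for each $u\in\stab$ there is an $x\in X$ with $\<y,u\>\leq\<y+x,u\>$.

Call a site \emph{$k$-crowded} if at least $k$ elements of $A$ lie within distance $2\kappa k$ of it.

\begin{lemma}\label{le:crowded}
Let $m\geq2$, and let $K\subset A$ be a finite set containing no $m$-crowded site. Then every site of $[K]$ is $k$-crowded for some $1\leq k<m$.
\end{lemma}

\begin{proof}
Call a set of $k\geq1$ sites a \emph{cluster} if it lies in a translate of $P_{k-1}$. Single sites are clusters, so $K$ can be partitioned into clusters of size less than $m$. Take such a partition $K_1,\dots,K_N$ with $N$ minimal. Let $k_i:=|K_i|$, and let $D_i$ be a translate of $P_{k_i-1}$ containing $K_i$.

Suppose that a translate $y+X$ of a rule contains points $b\in D_i$ and $b'\in D_j$, where $i\neq j$. Since $b,b'\in y+P_1$, the Minkowski sum
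\[
D_i+D_j+(y+P_1)-b-b'
\]
contains both $D_i$ and $D_j$. It lies in a translate of $P_{k_i+k_j-1}$, so $K_i\cup K_j$ is a cluster, of diameter less than $2\kappa m$. By the minimality of $N$ this cluster has at least $m$ elements. These are then $m$-crowded, a contradiction.

Thus any translate of a rule that lies in $\bigcup_i D_i$ lies in a single $D_i$, and so $[K]\subset\bigcup_i D_i$ by~\eqref{eq:closed}. Finally, every site of $D_i$ is $k_i$-crowded.
\end{proof}

\begin{proof}[Proof of the lower bound of Theorem~\ref{th:main}]
At most $(5\kappa k)^2$ sites lie within distance $2\kappa k$ of a given site $y$. Since $\binom{n}{k}\leq(en/k)^k$, it follows that
\begin{equation}\label{eq:crowded}
\P(y\text{ is $k$-crowded})\leq(\lambda kp)^k,\qquad\text{where }\lambda:=25e\kappa^2.
\end{equation}
Let $m:=\lfloor1/(e\lambda p)\rfloor$ and $t:=\lfloor e^{m/3}\rfloor$, and note that $\lambda kp\leq1/e$ for $k\leq m$. If $\tau\leq t$, then $\0\in[K]$, where $K:=\{x\in A:\|x\|\leq rt\}$. By Lemma~\ref{le:crowded}, either some site within distance $rt$ of the origin is $m$-crowded, or the origin is $k$-crowded for some $1\leq k<m$. Therefore
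\begin{equation}\label{eq:lower}
\P(\tau\leq t)\leq(2rt+1)^2e^{-m}+\lambda p\sum_{k\geq1}ke^{1-k}=o(1).
\end{equation}
As $m=\Omega(1/p)$, this is the required bound.
\end{proof}

\section{Upper bounds: the growth of discs}\label{se:growth}

From now on we use only condition~(b). Let $w\in S^1$ be the midpoint of an open semicircle that contains no strongly stable direction. In this section $A\subset\Z^2$ is arbitrary.

\subsection{The infection of a new site}

\begin{lemma}\label{le:rule}
Let $u\in S^1$ satisfy $\<u,w\>\geq0$. Then there is a rule $X$ such that $\<x,u\>\leq0$ for all $x\in X$, and $X\subset\H_{u'}$ for some $u'\in S^1$.
\end{lemma}

\begin{proof}
Unstable directions are dense in our semicircle, and $u$ lies in its closure, so there are unstable directions $u_n\to u$. By~\eqref{eq:unstable}, and since $\U$ is finite, some rule $X$ lies in $\H_{u_n}$ for infinitely many $n$. Now pass to the limit.
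\end{proof}

\begin{definition}
A site $y$ is \emph{$m$-exposed} if there are sites $y=y_0,y_1,\dots,y_m$, none of them in $A$, such that the steps $y_i-y_{i-1}$ have length at most $r$ and are all positive multiples of the same non-zero vector.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{le:disc}
Let $m\geq1$ be an integer, let $y$ be a site, and let $z\in\R^2$ satisfy
\[
\|z\|\geq8r^3m^2\qquad\text{and}\qquad\<z,w\>\geq-1.
\]
Suppose that $A_t$ contains every site of the open disc with centre $y-z$ and radius $\|z\|$. Then either $y\in A_{t+m}$ or $y$ is $m$-exposed.
\end{lemma}

\begin{proof}
We have $\|z+w\|>4r^3m^2$ and $\<z+w,w\>\geq0$. Let $X$ be the rule given by Lemma~\ref{le:rule} for $u:=(z+w)/\|z+w\|$.

Suppose that $y\notin A_{t+m}$. If a site $y'$ is not in $A_{j+1}$, then some site of $y'+X$ is not in $A_j$. So there are sites $y=y_0,y_1,\dots,y_m$ with $y_i\notin A_{t+m-i}$ and $x_i:=y_i-y_{i-1}\in X$. None of them is in $A$, and $y_m$ is not in the disc.

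Let $s:=y_m-y=x_1+\dots+x_m$, so that $\|s\|\leq rm$. Since $y_m$ is not in the disc, $\|z+s\|^2\geq\|z\|^2$, which says that $\<s,z\>\geq-\|s\|^2/2$. Hence $\<s,z+w\>\geq-2r^2m^2$, and so
\[
\sum_{i=1}^m\<x_i,u\>=\<s,u\>>-\frac1{2r}.
\]
No term of this sum is positive, so $|\<x_i,u\>|<1/(2r)$ for every $i$. Computing in an orthonormal basis that contains $u$, we obtain
\[
|\det(x_i,x_j)|<2\cdot r\cdot\frac1{2r}=1
\]
for all $i$ and $j$. These determinants are integers, so they vanish, and the steps $x_i$ are all parallel. No two of them point in opposite directions, because $X\subset\H_{u'}$. Thus $y$ is $m$-exposed.
\end{proof}

\subsection{Filling a parabola}

Fix $a\in\R^2$. The \emph{rank} of a site $y$ with respect to $a$ is
\[
\rho_a(y):=\min\big\{R\geq0 \,:\, \|y-a-R^2w\|\leq R\big\},
\]
or $\infty$ if there is no such $R$; see Figure~\ref{fi:discs}. Let $\Pi_a(R)$ be the set of sites of rank at most $R$. If $R\geq1$, then $\Pi_a(R)$ lies in a rectangle of length $3R^2$ in the direction of $w$ and width $2R$. So $|\Pi_a(R)|=O(R^3)$, uniformly in $a$.

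\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55,>=latex]
\foreach \s in {0.5,0.55,...,1.5} {\fill[black!15] ({\s*\s},0) circle (\s);}
\foreach \s in {2,2.4,2.8,3.2} {\draw ({\s*\s},0) circle (\s);}
\fill (0,0) circle (3pt);
\node at (-0.8,0) {$a$};
\draw[->] (14.2,0) -- (15.7,0) node[right] {$w$};
\end{tikzpicture}
\caption{The discs with centre $a+R^2w$ and radius $R$. The shaded seed is infected initially, and the other sites are treated in the order in which the discs reach them.}
\label{fi:discs}
\end{figure}

Let $\mu(R):=\big\lfloor\sqrt{R/(8r^3)}\big\rfloor$, which is the largest $m$ allowed in Lemma~\ref{le:disc} for a disc of radius $R$. Given $R_0\geq8r^3$, we say that $a$ is \emph{good} for $A$ if no site $y$ with $R_0<\rho_a(y)<\infty$ is $\mu(\rho_a(y))$-exposed. This property is preserved when sites are added to $A$.

\begin{lemma}\label{le:parabola}
Suppose that $\Pi_a(R_0)\subset A$ and that $a$ is good for $A$. Then, for every $R\geq R_0$, all of $\Pi_a(R)$ is infected by time $\mu(R)\,|\Pi_a(R)|=O(R^4)$.
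\end{lemma}

\begin{proof}
List the sites of $\Pi_a(R)\setminus\Pi_a(R_0)$ in non-decreasing order of rank. We show by induction that the $i$th of them, $y$ say, is infected by time $i\mu(R)$. Let $\rho:=\rho_a(y)$ and $z:=y-a-\rho^2w$. By the definition of rank, the function
\[
f(\sigma):=\|y-a-\sigma w\|^2-\sigma
\]
is positive on $[0,\rho^2)$ and vanishes at $\rho^2$. Therefore $\|z\|=\rho$ and $0\geq f'(\rho^2)=-2\<z,w\>-1$, so $\<z,w\>\geq-1/2$. By continuity, every site of the open disc with centre $a+\rho^2w$ and radius $\rho$ has rank less than $\rho$, and is therefore infected by time $(i-1)\mu(R)$. Since $y$ is not $\mu(\rho)$-exposed, Lemma~\ref{le:disc} shows that $y$ is infected at most $\mu(\rho)\leq\mu(R)$ steps later.
\end{proof}

\section{The upper bound for critical families}\label{se:upper}

It remains to find an infected seed whose parabola contains the origin. Set
\[
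q:=p/2\qquad\text{and}\qquad R_0:=\lceil q^{-3r}\rceil.
\]

\begin{lemma}\label{le:good}
A given point $a\in\R^2$ is good for a $q$-random set with probability $1-o(1)$ as $p\to0$, uniformly in $a$.
\end{lemma}

\begin{proof}
If $y$ is $m$-exposed, then the steps of its path lie in $\{v,2v,\dots,rv\}$ for some primitive vector $v\in\Z^2$ with $\|v\|\leq r$. The path goes at least as far as $y+mv$, and it cannot jump over $r$ consecutive terms of the sequence $y+v,\dots,y+mv$. So no $r$ consecutive terms are all initially infected. Considering $\lfloor m/r\rfloor$ disjoint runs for each $v$, we get
\begin{equation}\label{eq:exposed}
\P(y\text{ is $m$-exposed})\leq(2r+1)^2(1-q^r)^{\lfloor m/r\rfloor}.
\end{equation}
If $a$ is not good, then for some integer $k\geq R_0$ a site with rank in $(k,k+1]$ is $\mu(k)$-exposed. For such $k$ we have $q^r\geq k^{-1/3}$ and $\lfloor\mu(k)/r\rfloor=\Omega(k^{1/2})$. The probability that $a$ is not good is therefore at most
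\begin{equation}\label{eq:sum}
\sum_{k\geq R_0}O(k^3)\exp\big(-\Omega(k^{1/6})\big).
\end{equation}
This is a tail of a convergent series that depends on neither $p$ nor $a$, and $R_0\to\infty$.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{th:main}]
We may assume that $A\supset A'\cup A''$, where $A'$ and $A''$ are independent $q$-random sets. Let $M:=\max_a|\Pi_a(R_0)|$, so that $M=O(p^{-9r})$, and let
\[
J:=\lceil q^{-M-1}\rceil\qquad\text{and}\qquad a_j:=-4jR_0^2\,w\quad(1\leq j\leq J).
\]
The sets $\Pi_{a_j}(R_0)$ are disjoint, so the probability that $A'$ contains none of them is at most $(1-q^M)^J\leq e^{-1/q}=o(1)$. Let $j$ be the first index with $\Pi_{a_j}(R_0)\subset A'$. As $j$ depends only on $A'$, Lemma~\ref{le:good} shows that with high probability $a_j$ is good for $A''$, and hence for $A$.

Now $\0=a_j+R^2w$ for $R=2R_0\sqrt j$, so $\0\in\Pi_{a_j}(R)$. By Lemma~\ref{le:parabola},
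\[
\tau=O(R_0^4J^2)\leq\exp\Big(O\big(p^{-9r}\log(1/p)\big)\Big)\leq\exp\big(p^{-10r}\big)
\]
with high probability. This completes the proof of Theorem~\ref{th:main}.
\end{proof}

\section{Critical probabilities on the torus}\label{se:torus}

\begin{proof}[Proof of Theorem~\ref{th:pc}]
Identify each subset of $\Z_n^2$ with its periodic lift to $\Z^2$. This commutes with the dynamics, so the deterministic Lemmas~\ref{le:crowded} and~\ref{le:parabola} apply. Sites that are distinct modulo $n$ are initially infected independently.

For the lower bound, let $m:=\lceil3\log n\rceil$ and $p:=1/(e\lambda m)$. For $k\leq m$ the bound~\eqref{eq:crowded} still holds, since it concerns a set of diameter $O(\log n)$. By periodicity, the probability that any site is $m$-crowded is at most $n^2e^{-m}\leq1/n$. If $\0\in[A]$, then $\0\in[K]$ for some finite $K\subset A$. As in~\eqref{eq:lower}, Lemma~\ref{le:crowded} now gives $\P(\0\in[A])\leq1/n+O(p)=o(1)$.

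For the upper bound, let $p:=(\log n)^{-1/(10r)}$ and follow Section~\ref{se:upper}. The union of the sets $\Pi_{a_j}(R_0)$ has diameter $O(JR_0^2)=n^{o(1)}$, so with high probability $A'$ again contains one of them. The bound~\eqref{eq:exposed} holds for $m\leq n$, because $v,2v,\dots,nv$ are distinct modulo $n$ when $v$ is primitive. So in the proof of Lemma~\ref{le:good}, the sum~\eqref{eq:sum} still accounts for the sites of rank at most $n$. For the sites of larger rank it is enough that no site at all is $\mu(n)$-exposed, and by periodicity this fails with probability at most $O(n^2)\exp(-\Omega(n^{1/6}))=o(1)$. Thus, with high probability, the hypotheses of Lemma~\ref{le:parabola} hold for some $a_j$. The periodic set $[A]$ then contains all the sites of arbitrarily large discs, and so equals $\Z^2$.
\end{proof}

\section{Open problems}\label{se:open}

{\bf Better exponents.} The exponent $10r$ is large because we ask for a completely infected seed, and because only about $\sqrt R$ sites are available to help at each point of a disc of radius $R$. Can a smooth droplet that is flatter in the stable directions give a similarly short proof of the upper bound with the correct exponent of~\cite{BDMS}?

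{\bf Higher dimensions.} In $\Z^d$, the determinant argument of Lemma~\ref{le:disc} confines the uninfected path to a hyperplane rather than a line, and a single run of infected sites no longer stops it. Can the argument be iterated inside that hyperplane to give a short proof of the upper bounds of~\cite{BBMS}?

\end{document}
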